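\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\D}{\mathbf{D}}

\title{On the Ulam widths of the groups of Hyde and Lodha.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Ulam width} of a simple group is the least $k$ such that every element is a product of at most $k$ conjugates of any given nontrivial element and its inverse. Hyde and Lodha constructed infinite simple groups $\Gamma_n'$ of type $F_\infty$ whose Ulam widths and commutator widths are finite but unbounded in $n$. We give a short proof of their theorem, for the same groups. The main step is that an element of $\Gamma_n'$ supported in an arc of the circle is a product of two elements, each lying in a copy of the derived subgroup of a Higman--Thompson group. The proof also shows that both widths grow linearly in $n$.
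\end{abstract}

\section{Introduction.}

Uniform simplicity is a quantitative form of simplicity, first considered by Ulam and von Neumann \cite{UvN} for groups of homeomorphisms. A group $G$ is \emph{$k$-uniformly simple} if, for every nontrivial $f\in G$, each element of $G$ is a product of at most $k$ conjugates of $f^{\pm1}$. If such a $k$ exists, $G$ is \emph{uniformly simple}, and the least one is its \emph{Ulam width} $\mathcal{R}(G)$.

Many relatives of Thompson's groups are uniformly simple with small width, by work of Gal and Gismatullin \cite{GG} and of Guelman and Liousse \cite{GL}. Finitely generated infinite simple groups of arbitrarily large finite width come from the work of Muranov \cite{Mur}. Finitely presented ones were found by Hyde and Lodha \cite{HL}.

\begin{thm}[Hyde, Lodha]\label{existence}
For every $n\in\N$, some infinite simple group $G$ of type $F_\infty$ (in particular, finitely presented) satisfies $n<\mathcal{R}(G)<\infty$.
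\end{thm}

Their examples are the following. We write $\D=\Z[\frac12]$ for the ring of dyadics.

\begin{definition}\label{groups}
For $n\geq2$, let $\Omega_n$ be the group of all $f\in\mathrm{Homeo}^+(\R)$ such that:
\begin{enumerate}
\item $f$ is piecewise linear, has dyadic breakpoints, and maps $\D$ onto $\D$.
\item $f$ commutes with $x\mapsto x+1$.
\item $\log_2f'(x)\in\lfloor x\cdot f\rfloor-\lfloor x\rfloor+n\Z$ for all $x\in\R\setminus\D$.
\end{enumerate}
The translations by multiples of $n$ form a central subgroup $\Lambda_n$, and $\Gamma_n=\Omega_n/\Lambda_n$.
\end{definition}

We give a short proof of the following, which contains Theorem \ref{existence}.

\begin{thm}\label{main}
For $n\geq2$, the derived subgroup $\Gamma_n'$ is an infinite uniformly simple group of type $F_\infty$, and $\frac n2\leq\mathcal{R}(\Gamma_n')\leq12n+72$.
\end{thm}

The \emph{commutator width} $\mathcal{P}(G)$ is the least $k$ such that each element of $G$ is a product of at most $k$ commutators. The same argument estimates it.

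\begin{thm}\label{mainperfect}
For $n\geq2$, we have $\frac n4\leq\mathcal{P}(\Gamma_n')\leq n+6$.
\end{thm}

Both theorems are proved in \cite{HL}, with the lower bounds rounded down and without explicit upper bounds.

\subsection{Some remarks on the proof and its sources.}

The group $\Gamma_n$ acts on a circle. Cutting the circle at a dyadic point $x$ exhibits a copy $N_x\leq\Gamma_n'$ of the derived subgroup of the Higman--Thompson group $F_{2^n}$, and $N_x$ is known to be uniformly simple. The difficulty is that an element of $\Gamma_n'$ which is trivial near $x$ need not lie in $N_x$. In \cite{HL} this is overcome by first proving simplicity, and then constructing a finite index subgroup of the group of such elements, together with generators modulo $N_x$ that can be conjugated into $N_x$.

We show instead that every such element is a product of an element of $N_x$ and an element of $N_y$, for a second cut point $y$ (Lemma \ref{twocuts}). This takes a few lines and replaces Sections 4 and 5 of \cite{HL}. It makes a separate proof of simplicity unnecessary. It also identifies $\Gamma_n'$ as the kernel of an explicit homomorphism, after which each stabilizer needed for type $F_\infty$ is a single ascending HNN extension.

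Several ideas are borrowed. We work in a coordinate that Belk proposed for a related group, as recorded in the introduction of \cite{HL0}. The maps $j$ and $J$ below are versions of the maps $\Xi$ and $\gimel$ of \cite{HL}, and homomorphisms of this kind appear already in \cite{BS}. The plan of reducing to $F_{2^n}'$ and the argument for the lower bounds come from \cite{HL}. The use of Brown's criterion, with HNN extensions over a twisted copy of $F_{2^n}$, comes from \cite{HL0,HL}. However, no result of these two papers is assumed. We quote only the standard Propositions \ref{criterion} and \ref{hnn} and Theorem \ref{known}, which are inputs to \cite{HL} as well.

\section{Preliminaries.}

Groups act on the right, $f^g=g^{-1}fg$ and $[f,g]=f^{-1}f^g$. Throughout, $n\geq2$ is fixed and $q=2^n$.

\subsection{Groups of type \texorpdfstring{$F_\infty$}{F-infinity}.}

A group is of \emph{type $F_\infty$} if it has a classifying complex with finitely many cells in each dimension. Such groups are finitely presented, and a finite direct product of them is again of type $F_\infty$. The next statement is Brown's criterion (\cite{Brown}, \cite[Theorem 7.3.1]{Geo}), applied to the contractible complex with one $k$-simplex for each element of $X^{k+1}$.

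\begin{prop}\label{criterion}
Let $G$ act on a nonempty set $X$. If for every $k\geq1$ the action on $X^k$ has finitely many orbits and stabilizers of type $F_\infty$, then $G$ is of type $F_\infty$.
\end{prop}

Type $F_\infty$ also passes to ascending HNN extensions, since a mapping torus serves as a classifying complex (see \cite[Chapter 7]{Geo}). We use this in the following form.

\begin{prop}\label{hnn}
Let $\chi:K\to\Z$ be a homomorphism with $\chi(t)=1$. Suppose that $H\leq K$ satisfies $H^t\leq H$ and $\bigcup_{m\geq0}t^mHt^{-m}=\ker\chi$. If $H$ is of type $F_\infty$, then so is $K$.
\end{prop}

\subsection{The Higman--Thompson group of an interval.}

The \emph{residue} of a dyadic is its image in $C=\D/(q-1)\D\cong\Z/(q-1)\Z$. The dyadics of any given residue are dense in $\R$. An increasing homeomorphism between intervals is \emph{admissible} if it is piecewise of the form $x\mapsto q^kx+d$ with $k\in\Z$ and $d\in\D$, and its breakpoints form a locally finite set of dyadics. For such a map $f$ and dyadic $x$, the residue of $x\cdot f-x$ is constant on each closed piece, and hence is independent of $x$.

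The letter $I$ always denotes a compact interval with distinct dyadic endpoints. Let $F(I)$ be the group of admissible homeomorphisms of $I$, and $B(I)$ the subgroup of those that are trivial near both endpoints. After an affine change of variable, $F(I)$ is one of Brown's groups $F_{q,r}$, all of which are isomorphic to $F_q=F([0,1])$ \cite[Proposition 4.1]{Brown}.

\begin{thm}\label{known}
The following hold.
\begin{enumerate}
\item \textup{(Brown \cite[Section 4]{Brown})} $F(I)$ is of type $F_\infty$, its abelianization is $\Z^q$, and $F(I)'$ is an infinite simple group.
\item \textup{(Gal, Gismatullin \cite[Theorem 1.1 and Section 3]{GG})} $F(I)'$ is $6$-uniformly simple and has commutator width at most $2$.
\end{enumerate}
\end{thm}

The next lemma is well known (compare \cite[Theorem A4.1]{BS}).

\begin{lem}\label{interpolation}
The following hold.
\begin{enumerate}
\item Let $x_0<\dots<x_k$ and $y_0<\dots<y_k$ be dyadics such that $x_i,y_i$ have equal residues for each $i$. Then some admissible map $[x_0,x_k]\to[y_0,y_k]$ sends each $x_i$ to $y_i$.
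\item Let $I_1,I_2$ lie in the interior of $I$. Every admissible map $I_1\to I_2$ that preserves residues extends to an element of $F(I)'$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf Part (1)}. We may assume $k=1$. Cut both intervals into pieces of length $q^{-m}$, with $m$ large. The two numbers of pieces are congruent modulo $q-1$. Cutting a piece into $q$ equal parts adds $q-1$ pieces, so we can make the numbers equal. Now map pieces to pieces linearly.

{\bf Part (2)}. Choose dyadics $a<b$ in the interior of $I$ with $I_1\cup I_2\subset(a,b)$. By part (1), the map extends to some $u\in F(I)$ supported in $[a,b]$, and some $v\in F(I)$ satisfies $a\cdot v>b$. Then $u(u^{-1})^v\in F(I)'$ agrees with $u$ on $[a,b]$.
\end{proof}

By part (1), the slopes of an element of $F(I)$ at the two endpoints can be arbitrary powers of $q$. So $F(I)/B(I)\cong\Z^2$, and Theorem \ref{known} gives
\begin{equation}\label{rank}
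B(I)/F(I)'\cong\Z^{q-2}.
\end{equation}

We make this isomorphism explicit. Let $V$ be the free abelian group with basis $(e_r)_{r\in C}$. For a dyadic $x$ of residue $r$, we write $e_x=e_r$. Define homomorphisms $\varepsilon:V\to\Z$ and $\mu:V\to C$, and a subgroup $M$, by
$$\varepsilon(e_r)=1,\qquad\mu(e_r)=r,\qquad M=\ker\varepsilon\cap\ker\mu.$$
As $M$ has finite index in $\ker\varepsilon$, it is isomorphic to $\Z^{q-2}$. The \emph{jump} of an admissible map $f$ at $x$ is $\partial f(x)=\log_qf'_+(x)-\log_qf'_-(x)$. The chain rule reads
\begin{equation}\label{chain}
\partial(fg)(x)=\partial f(x)+\partial g(x\cdot f).
\end{equation}
Let $E$ be the group of admissible homeomorphisms of $\R$ that preserve residues and have finitely many breakpoints. Extending by the identity, we have $B(I)\leq E$. By \eqref{chain}, the formula $j(f)=\sum_{x\in\D}\partial f(x)e_x$ defines a homomorphism $j:E\to V$.

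\begin{lem}\label{jumps}
The restriction of $j$ to $B(I)$ has image $M$ and kernel $F(I)'$.
\end{lem}

\begin{proof}
Let $f\in B(I)$. Its jumps sum to zero, so $\varepsilon(j(f))=0$. Integrating $\int_\R(f'-1)=0$ by parts gives $\sum_x(f'_+(x)-f'_-(x))\,x=0$. Divide this by $q-1$ and take residues. Since $(q^k-q^l)/(q-1)$ is a dyadic of residue $k-l$, we get $\mu(j(f))=0$. Thus $j(f)\in M$.

Conversely, write a given $w\in M$ as $\sum_{i=1}^k(e_{x_i}-e_{y_i})$ with $x_i,y_i$ dyadic. The number $\sum_i(y_i-x_i)$ has residue $0$, so after adding it to $x_1$ we may assume that it equals $0$. Let $h_x\in E$ be the map that is trivial to the left of $x$ and has slope $q$ to the right of $x$. Then $j(h_x)=e_x$, so $h=\prod_ih_{x_i}h_{y_i}^{-1}$ satisfies $j(h)=w$. Near $+\infty$, the map $h_xh_y^{-1}$ is the translation by $(1-q^{-1})(y-x)$. Hence $h$ has compact support. Choose $d$ of residue $0$ in the interior of $I$. For large $m$, the element $x\mapsto q^{-m}x+d$ of $E$ conjugates $h$ into $B(I)$, without changing $j(h)$.

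So $j$ induces a surjection $B(I)/F(I)'\to M$. By \eqref{rank}, both groups are isomorphic to $\Z^{q-2}$, and so the surjection is injective.
\end{proof}

\section{The groups \texorpdfstring{$\{\Omega_n\}_{n\geq2}$}{Omega n} on the half-line.}

Let $\delta:\R_{>0}\to\R_{>0}$ be the map $x\mapsto2x$. Let $\kappa:\R\to\R_{>0}$ be the decreasing homeomorphism that sends each integer $k$ to $2^{-k}$ and is linear between consecutive integers.

\begin{lem}\label{coordinate}
The map $\kappa$ conjugates $\Omega_n$ to the group of all admissible homeomorphisms of $\R_{>0}$ that commute with $\delta$, and conjugates $\Lambda_n$ to $\langle\delta^n\rangle$. All these homeomorphisms preserve residues.
\end{lem}

\begin{proof}
The map $\kappa$ sends $\D$ onto the positive dyadics and conjugates $x\mapsto x+1$ to $\delta^{-1}$. Its slope at $x\notin\Z$ is $-2^{-\lfloor x\rfloor-1}$. So if $f$ satisfies conditions (1) and (2) of Definition \ref{groups} and $x\notin\D$, then $\kappa^{-1}f\kappa$ has slope $2^{\lfloor x\rfloor-\lfloor x\cdot f\rfloor}f'(x)$ at $x\cdot\kappa$. Condition (3) says exactly that this is a power of $q$, which proves the first sentence.

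If $g$ is admissible and commutes with $\delta$, let $r$ be the constant residue of $x\cdot g-x$. Comparing $x$ with $2x$ gives $r=2r$, so $r=0$.
\end{proof}

\emph{From now on, $\Omega_n$ acts on $\R_{>0}$ in this way.} Since $\delta^k$ is admissible only when $n$ divides $k$, the group $\Gamma_n$ acts faithfully on the circle $S=\R_{>0}/\langle\delta\rangle$.

For positive dyadics $x,y$, each admissible map $[x,2x]\to[y,2y]$ extends uniquely to an element of $\Omega_n$. Thus for $I\subseteq[x,2x]$ we regard $F(I)$ as a subgroup of $\Omega_n$, supported on $\bigcup_{k\in\Z}2^kI$. It meets $\Lambda_n$ trivially, so we also regard it as a subgroup of $\Gamma_n$. Put
$$B_x=B([x,2x]),\qquad N_x=F([x,2x])',\qquad j_x(f)=\sum_{y\in[x,2x)\cap\D}\partial f(y)e_y\quad(f\in\Omega_n).$$
Then $B_x$ consists of all elements of $\Omega_n$ that are trivial near $x$. By Lemma \ref{jumps}, $j_x$ restricts to a homomorphism $B_x\to M$ with kernel $N_x$.

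Let $\sigma$ be the automorphism $e_r\mapsto e_{2r}$ of $V$. It satisfies
$$\sigma(e_0)=e_0,\qquad\varepsilon(\sigma(w))=\varepsilon(w),\qquad\mu(\sigma(w))=2\mu(w).$$
As $\sigma$ permutes a basis of $V$, the quotient $W=V/(1-\sigma)V$ is free abelian of finite rank. For $f\in\Omega_n$, let $J(f)$ be the class of $j_x(f)$ in $W$.

\begin{lem}\label{J}
The map $J:\Omega_n\to W$ is independent of $x$, and is a homomorphism that factors through $\Gamma_n$. For every $I\subseteq[x,2x]$ we have $J(B(I))=J(\Omega_n)$.
\end{lem}

\begin{proof}
Neither $\partial f(y)$ nor the class of $e_y$ in $W$ changes when $y$ is doubled. So $J(f)$ is a sum over the dyadic points of $S$, and does not depend on $x$. Since $\Omega_n$ permutes these points and preserves residues, \eqref{chain} shows that $J$ is a homomorphism. It kills $\delta^n$, which has no breakpoints.

Given $f\in\Omega_n$, put $w=j_x(f)$ and $r=\mu(w)$. We have $\varepsilon(w)=0$, because $f'_-(x)=f'_-(2x)$. So $w+e_r-e_{2r}$ lies in $M$, and its class is $J(f)$. By Lemma \ref{jumps}, $J(f)\in J(B(I))$.
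\end{proof}

\section{The uniform simplicity of \texorpdfstring{$\{\Gamma_n'\}_{n\geq2}$}{the groups}.}

The following lemma is the main step of the proof.

\begin{lem}\label{twocuts}
If $g\in B_1$ and $J(g)=0$, then $g\in N_1N_{3/2}$.
\end{lem}

\begin{proof}
Write $j_1(g)=w-\sigma(w)$ with $w\in V$. Subtracting a multiple of $e_0$ from $w$, we may assume that $\varepsilon(w)=0$. Since $j_1(g)\in M$, we have $0=\mu(w-\sigma(w))=-\mu(w)$. So $w$ and $\sigma(w)$ lie in $M$, and Lemma \ref{jumps} provides
$$u\in B([1,\tfrac32]),\quad v\in B([\tfrac32,2])\qquad\text{with}\qquad j_1(u)=w,\quad j_1(v)=-\sigma(w).$$
Both lie in $B_1\cap B_{3/2}$. As $j_1(uv)=j_1(g)$, we get $g(uv)^{-1}\in N_1$.

Now compute in $[\frac32,3]$ instead of $[1,2]$. The breakpoints of $v$ are the same as before, while those of $u$ are doubled and keep their jumps. Hence $j_{3/2}(uv)=\sigma(w)-\sigma(w)=0$, and $uv\in N_{3/2}$.
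\end{proof}

\begin{prop}\label{decomposition}
The kernel of $J:\Gamma_n\to W$ is $\Gamma_n'$. Each of its elements is a product of $\lfloor\frac n2\rfloor+3$ elements of $\bigcup_xN_x$.
\end{prop}

\begin{proof}
Put $m=\lfloor\frac n2\rfloor+1$. An element of the kernel has a lift $g\in\Omega_n$ with $|\log_2(1\cdot g)|\leq\frac n2<m$. Since $1\cdot g$ has residue $1$, there are dyadics $1=y_0,y_1,\dots,y_m=1\cdot g$ of residue $1$ with $\frac12<y_i/y_{i-1}<2$ for each $i$. Choose dyadics $x_i$ with $y_{i-1},y_i\in(x_i,2x_i)$.

For $i<m$, Lemma \ref{interpolation}(2), applied to a translation near $y_{i-1}$, gives $g_i\in N_{x_i}$ with $y_{i-1}\cdot g_i=y_i$. The element $(g_1\cdots g_{m-1})^{-1}g$ sends $y_{m-1}$ to $y_m$, so by the same lemma it agrees near $y_{m-1}$ with some $g_m\in N_{x_m}$. Then $g(g_1\cdots g_m)^{-1}$ lies in $B_1\cap\ker J$, and hence in $N_1N_{3/2}$ by Lemma \ref{twocuts}.

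This writes $g$ as a product of $m+2$ elements of $\bigcup_xN_x$. In particular the kernel is contained in $\Gamma_n'$. The reverse inclusion holds because $W$ is abelian.
\end{proof}

\begin{prop}\label{upper}
The group $\Gamma_n'$ is infinite and uniformly simple, with $\mathcal{R}(\Gamma_n')\leq12n+72$ and $\mathcal{P}(\Gamma_n')\leq n+6$.
\end{prop}

\begin{proof}
We use Higman's commutator trick \cite{Hig}. Let $f\in\Gamma_n'$ be nontrivial and let $x$ be a positive dyadic. Choose $I\subset(x,2x)$ whose image in $S$ is moved off itself by $f$, and choose noncommuting $\alpha,\beta\in F(I)'\leq N_x$. The element
$$\gamma=\alpha(\alpha^{-1})^f=(\alpha f^{-1}\alpha^{-1})f$$
is a product of two conjugates of $f^{\pm1}$ in $\Gamma_n'$. Since $(\alpha^{-1})^f$ commutes with $\alpha$ and $\beta$, we have $[\alpha,\beta]=[\gamma,\beta]=\gamma^{-1}\gamma^\beta$. So a nontrivial element of $N_x$ is a product of four such conjugates.

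By Theorem \ref{known}, every element of the infinite group $N_x$ is therefore a product of at most $24$ conjugates of $f^{\pm1}$ in $\Gamma_n'$. It is also a product of two commutators in $N_x$. Both bounds now follow from Proposition \ref{decomposition}.
\end{proof}

\section{Lower bounds on the two widths.}

\begin{prop}\label{lower}
We have $\mathcal{R}(\Gamma_n')\geq\frac n2$ and $\mathcal{P}(\Gamma_n')\geq\frac n4$.
\end{prop}

\begin{proof}
We work in the centralizer of $\delta$ in $\mathrm{Homeo}^+(\R_{>0})$, and call an element $f$ \emph{short} if $x/2<x\cdot f<2x$ for all $x$. Inverses and conjugates of short elements are short. An element with a fixed point $p$ is short, since it preserves each interval $[2^kp,2^{k+1}p)$.

For any $\alpha$, some $\alpha\delta^k$ is short. Indeed, either some $\alpha\delta^k$ has a fixed point, or the continuous function $\log_2((x\cdot\alpha)/x)$ stays strictly between two consecutive integers. So every commutator $[\alpha,\beta]=(\alpha\delta^k)^{-1}(\alpha\delta^k)^\beta$ is a product of two short elements.

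Choose a dyadic $y$ of residue $1$ with $\frac{n-1}2<\log_2y<\frac{n+1}2$. An admissible map $[1,2]\to[y,2y]$ gives $g\in\Omega_n$ with $1\cdot g=y$. By Lemma \ref{J}, we can multiply $g$ on the left by an element of $B_1$ to arrange that $J(g)=0$. The image $\bar g$ of $g$ then lies in $\Gamma_n'$, by Proposition \ref{decomposition}. Every lift $h$ of $\bar g$ satisfies $|\log_2(1\cdot h)|>\frac{n-1}2$. So if a lift is a product of $k$ short elements, then $k>\frac{n-1}2$, that is, $k\geq\frac n2$.

Let $f\in N_1$ be nontrivial. It fixes $1$, so it is short. A product of $k$ conjugates of $f^{\pm1}$ in $\Gamma_n'$ lifts to a product of $k$ short elements, and a product of $k$ commutators lifts to a product of $2k$. Applying this to $\bar g$ gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainperfect}]
Combine Propositions \ref{upper} and \ref{lower}.
\end{proof}

\section{Type \texorpdfstring{$F_\infty$ for $\{\Gamma_n'\}_{n\geq2}$}{F-infinity}.}

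\begin{lem}\label{stabilizers}
Let $0<x_1<\dots<x_l<x_{l+1}=2x_1$ be dyadics, and let $P=\prod_{i=1}^lF([x_i,x_{i+1}])\leq\Omega_n$. Then $K=P\cap\ker J$ is of type $F_\infty$.
\end{lem}

\begin{proof}
Define $\chi:K\to\Z$ by $\chi(f)=\log_qf'_+(x_1)$. Choose $t\in F([x_1,x_2])$ with right slope $q$ at $x_1$. By Lemma \ref{J}, after multiplying by an element of $B([x_1,x_2])$ we may assume that $t\in K$. Choose a dyadic $a\in(x_1,x_2)$ such that $t$ is linear on $[x_1,a]$, and put $b=a\cdot t\in(a,x_2)$. For $x_1<y<x_2$, let $K_y$ be the pointwise stabilizer of $[x_1,y]$ in $K$. Then $K_y^t=K_{y\cdot t}$. Since $b\cdot t^{-m}\to x_1$, it follows that $\ker\chi=\bigcup_{m\geq0}t^mK_bt^{-m}$.

The group $A=J(\Omega_n)\leq W$ is free abelian of finite rank. By Lemma \ref{J}, a basis of $A$ lifts to elements of $B([a,b])$ with pairwise disjoint supports. This gives a homomorphism $s:A\to B([a,b])$ with $J(s(w))=w$ for all $w\in A$. The group
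$$L=F([b,x_2])\times\prod_{i=2}^lF([x_i,x_{i+1}])$$
is of type $F_\infty$ by Theorem \ref{known}. It commutes with $s(A)$ and meets it trivially, so
$$H=\{f\,s(J(f))^{-1}\mid f\in L\}$$
is a subgroup isomorphic to $L$. Moreover $K_b=L\cap\ker J\leq H\leq K_a$. Hence $H^t\leq K_a^t=K_b\leq H$ and $\bigcup_{m\geq0}t^mHt^{-m}=\ker\chi$, and Proposition \ref{hnn} applies.
\end{proof}

\begin{prop}\label{finiteness}
The group $\Gamma_n'$ is of type $F_\infty$.
\end{prop}

\begin{proof}
We apply Proposition \ref{criterion} to $X=(\D\cap\R_{>0})/\Lambda_n$. Given a tuple in $X^k$, there are unique dyadics $x_1<\dots<x_l$ in $[1,2)$ such that every entry is represented by some $2^px_i$ with $0\leq p<n$, and every $x_i$ occurs. Put $x_{l+1}=2x_1$, and let $P$ be as in Lemma \ref{stabilizers}.

An element of $\Gamma_n$ that fixes the tuple fixes the class of each $x_i$, and has a unique lift fixing $x_1$. This lift preserves $[x_1,2x_1)$, which meets each $\Lambda_n$-orbit at most once, so it fixes every $x_i$. Thus the stabilizer of the tuple in $\Gamma_n$ is $P$. Its stabilizer in $\Gamma_n'$ is $P\cap\ker J$ by Proposition \ref{decomposition}, and this is of type $F_\infty$ by Lemma \ref{stabilizers}.

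By Lemma \ref{interpolation}(1), applied to $x_1,\dots,x_{l+1}$, the $\Gamma_n$-orbit of the tuple is determined by the number $l\leq k$, the residues of the $x_i$, and the pair $(p,i)$ attached to each entry. So $\Gamma_n$ has finitely many orbits on $X^k$. Finally, $J(P)=J(\Gamma_n)$ by Lemma \ref{J}, so $\Gamma_n=P\Gamma_n'$. Hence each $\Gamma_n$-orbit is a single $\Gamma_n'$-orbit.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{existence}]
Theorem \ref{main} follows from Propositions \ref{upper}, \ref{lower} and \ref{finiteness}. For Theorem \ref{existence}, take $G=\Gamma_{2n+2}'$.
\end{proof}

\end{document}
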